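\documentclass[12pt,reqno]{amsart}

\usepackage{times}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ASEP}{\mathrm{ASEP}}
\newcommand{\APPT}{\mathrm{APPT}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\mc}{mc}

\begin{document}

\title{Separability from spectrum is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

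\begin{abstract}
A bipartite quantum state is absolutely separable if it remains separable under every global unitary. Knill's problem of separability from spectrum asks which lists of eigenvalues have this property, and a simple answer is known when one of the subsystems is a qubit. We prove that the problem is NP-hard on $\C^d\otimes\C^d$, even at inverse polynomial accuracy, and that deciding the absolute PPT property is coNP-complete. We also prove, with no complexity assumption, that every semidefinite representation of either set of spectra has size at least $2^{cd^{1/13}}$. Thus the criteria of \cite{VAM01,Jo13} have no efficient extension to all dimensions unless P=NP, and the matrix inequalities of \cite{Hi07} cannot be replaced by a semidefinite program of polynomial size. The proofs show that the PPT criterion is exact near the unitary orbit of a Werner state, where separability from spectrum becomes a rearrangement problem for a Perron eigenvalue.
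\end{abstract}

\maketitle

\section{Introduction}

Entanglement underlies much of quantum communication and computation \cite{HHHH09}, so it is important to know when it can be produced from a given noisy state. Any pure state of two systems can be made entangled by a global unitary. This fails for mixed states, since all states close enough to the maximally mixed state are separable \cite{ZHSL98,GB02}. A state $\rho$ is called {\it absolutely separable} if $U\rho U^*$ is separable for every unitary $U$ \cite{KZ01}. The property depends only on the eigenvalues of $\rho$, and the problem of {\it separability from spectrum}, posed by Knill \cite{Kn03}, is to characterize the spectra which have it.

The problem was solved for two qubits in \cite{VAM01} and for $\C^2\otimes\C^d$ in \cite{Jo13}. There, a spectrum $\lambda_1\geq\cdots\geq\lambda_{2d}$ is absolutely separable if and only if
\begin{equation}\label{eq-qubit}
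\lambda_1\leq\lambda_{2d-1}+2\sqrt{\lambda_{2d-2}\lambda_{2d}}.
\end{equation}
In higher dimensions, a necessary condition is that $\rho$ be {\it absolutely PPT}, meaning that every $U\rho U^*$ has positive partial transpose. Hildebrand \cite{Hi07} described this condition by finitely many linear matrix inequalities, whose number grows rapidly with the dimension. Whether it is also sufficient is open \cite{AJR15,JP18}. It was shown recently that absolutely PPT states have Schmidt number at most two \cite{RDJ26}, and the convex geometry of both sets of spectra was studied in \cite{AKW26}.

These results leave open whether an efficient criterion exists in general. Deciding separability of a single state is NP-hard \cite{Gu03,Gh10}, but this says nothing about the spectral problem, in which the eigenvectors are no longer part of the input. Indeed, \eqref{eq-qubit} shows how much simpler the problem can become when full unitary symmetry is imposed. As far as we know, the complexity of neither absolute separability nor the absolute PPT property has been determined.

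We show that both problems are intractable. Let $\ASEP_d$ and $\APPT_d$ be the sets of absolutely separable and absolutely PPT spectra on $\C^d\otimes\C^d$. Our results are the following.
\begin{itemize}
\item It is NP-hard to distinguish spectra in $\ASEP_d$ from spectra outside $\APPT_d$, even with an inverse polynomial margin on both sides (Theorem \ref{thm-hard}).
\item Membership in $\APPT_d$ is coNP-complete (Corollary \ref{cor-conp}).
\item Every semidefinite lift of $\ASEP_d$, of $\APPT_d$, or of any convex set between them has size at least $2^{cd^{1/13}}$ for large $d$ (Theorem \ref{thm-lift}).
\end{itemize}
In particular, Knill's problem has no solution which can be checked in polynomial time unless P=NP. We do not decide whether $\ASEP_d=\APPT_d$, and the results hold whatever the answer is.

The main difficulty is that a reduction must certify separability along a whole unitary orbit, against all entanglement witnesses. In Section \ref{sec-local} we find a region in which only the simplest witnesses matter. Let $F$ be the flip operator. We prove that PPT=SEP holds within an inverse polynomial distance of the unitary orbit of the unnormalized Werner state $\Id-F/d$ (Theorem \ref{thm-local}). For the spectra that we use, absolute separability then becomes a classical question: how large can the Perron eigenvalue of a symmetric matrix with zero diagonal be made by rearranging its off-diagonal entries?

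In Section \ref{sec-hard} we encode the maximum cut problem in this rearrangement problem. The encoding is affine in the edge weights. This allows us, in Section \ref{sec-lift}, to transfer the lower bound of Lee, Raghavendra and Steurer \cite{LRS15} from the cut polytope to $\ASEP_d$ and $\APPT_d$. We have not tried to optimize any exponent.

\section{Preliminaries}\label{sec-pre}

\subsection{Separability and block-positivity}

All bipartite operators act on $\C^d\otimes\C^d$. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace norm, the Hilbert--Schmidt norm and the operator norm. For vectors, $\|\cdot\|$ is the Euclidean norm. The partial transpose of $X$ is $X^\Gamma$, and the partial traces over the second and first factors are $X_A$ and $X_B$. We put $|\Omega\ra=d^{-1/2}\sum_i|ii\ra$.

An operator $X$ is {\it separable} if it is a sum of tensor products of positive semidefinite matrices. The separable cone is invariant under $\Gamma$ and under conjugation by product operators. In particular, separability implies $X^\Gamma\geq0$ \cite{Pe96}. A Hermitian operator $W$ is {\it block-positive} if $\la\zeta|W|\zeta\ra\geq0$ for all product vectors $\zeta$. A Hermitian $X$ is separable if and only if $\Tr(WX)\geq0$ for all block-positive $W$ \cite{HHH96}.

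By the theorem of Gurvits and Barnum \cite{GB02}, $\Id+E$ is separable whenever $E=E^*$ and $\|E\|_2\leq1$. Equivalently (see \cite{SWZ08}), every block-positive $W$ satisfies
\begin{equation}\label{eq-GB}
\|W\|_2\leq\Tr W.
\end{equation}
Finally, if a unit vector $\psi$ has Schmidt coefficients $x_1,\ldots,x_d$, then the eigenvalues of $|\psi\ra\la\psi|^\Gamma$ are
\begin{equation}\label{eq-pure}
x_i^2\quad(1\leq i\leq d),\qquad \pm x_ix_j\quad(1\leq i<j\leq d).
\end{equation}

\subsection{Absolute separability and the absolute PPT property}

A nonnegative vector $\lambda\in\R^{d^2}$ is {\it absolutely separable} (resp.\ {\it absolutely PPT}) if $U\diag(\lambda)U^*$ is separable (resp.\ has positive semidefinite partial transpose) for every unitary $U$. The probability vectors with these properties form the convex sets $\ASEP_d\subseteq\APPT_d$. Let
\begin{equation}
\theta(\lambda)=\min_{U}\min_{\|\psi\|=1}\Tr\big(U\diag(\lambda)U^*\,|\psi\ra\la\psi|^\Gamma\big).
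\end{equation}
Then $\lambda$ is absolutely PPT if and only if $\theta(\lambda)\geq0$. Since $\||\psi\ra\la\psi|^\Gamma\|_2=1$, we have $|\theta(\lambda)-\theta(\lambda')|\leq\|\lambda-\lambda'\|$. We use Hildebrand's criterion in the following form.

\begin{proposition}[\cite{Hi07}]\label{prop-Hil}
The number $\theta(\lambda)$ is the minimum of
\begin{equation}\label{eq-form}
\sum_i\lambda_{ii}x_i^2+\sum_{i<j}(\lambda_{ij}-\lambda_{ji})x_ix_j
\end{equation}
over all arrangements $(\lambda_{ij})$ of the entries of $\lambda$ in a $d\times d$ array and all unit vectors $x\in\R^d$.
\end{proposition}

\begin{proof}
For Hermitian $X$ and $Y$, the minimum of $\Tr(UXU^*Y)$ is attained by pairing the eigenvalues of $X$ and $Y$ in opposite orders \cite[Problem III.6.14]{Bh97}. Apply this to the list \eqref{eq-pure}, which does not depend on the signs of the $x_i$.
\end{proof}

Let $\E_d$ be the set of two-element subsets of $\{1,\ldots,d\}$. For $g\in\R^{\E_d}$, let $A(g)$ be the symmetric matrix with zero diagonal and off-diagonal entries $g_{ij}$. We define
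\begin{equation}
r(g)=\max_{\pi}\lambda_{\max}\big(A(g\circ\pi)\big),
\end{equation}
where $\pi$ runs over all permutations of $\E_d$. For $\ell\geq0$ and $g\geq0$, let $\Lambda(\ell,g)\in\R^{d^2}$ consist of the $\binom d2$ numbers $\ell+2g_{ij}$ and of $\binom{d+1}2$ copies of $\ell$. For example, if $\one$ is the all-ones vector, then $\Lambda(d-1,\one)$ is the spectrum of $d\,\Id-F$.

\begin{corollary}\label{cor-theta}
For $\ell\geq0$ and $g\geq0$, we have $\theta(\Lambda(\ell,g))=\ell-r(g)$.
\end{corollary}

\begin{proof}
We may take $x\geq0$. The opposite ordering pairs the numbers $\ell+2g_{ij}$ with the numbers $-x_ix_j$, and the list \eqref{eq-pure} has sum $1$. So the minimum for a fixed $x$ is $\ell-\max_\pi x^TA(g\circ\pi)x$. The claim follows from the Perron--Frobenius theorem.
\end{proof}

\subsection{Cuts and semidefinite lifts}\label{sec-cuts}

For nonnegative weights $w\in\R^{\E_n}$ and $\sigma\in\{\pm1\}^n$, let
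\begin{equation}
\cut_w(\sigma)=\frac12\sum_{u<v}w_{uv}|\sigma_u-\sigma_v|,\qquad \mc(w)=\max_\sigma\cut_w(\sigma).
\end{equation}
Given $w\in\{0,1\}^{\E_n}$ and an integer $m$, it is NP-complete to decide whether $\mc(w)\geq m$ \cite{GJS76}. The {\it cut polytope} $\mathrm{CUT}_n$ is the convex hull of the vectors $(\frac12|\sigma_u-\sigma_v|)_{u<v}$. Its {\it slack matrix} has the entry $\beta-b\cdot z$ for each facet inequality $b\cdot z\leq\beta$ and each vertex $z$.

A convex set has a {\it semidefinite lift of size $s$} if it is the affine image of an affine section of the cone of real positive semidefinite $s\times s$ matrices. The {\it psd rank} of a nonnegative matrix $(M_{ij})$ is the least $s$ for which $M_{ij}=\Tr(A_iB_j)$ with real positive semidefinite $s\times s$ matrices $A_i,B_j$. We need three known facts.
\begin{itemize}
\item[(F1)] Suppose that $C$ has a semidefinite lift of size $s$. For finitely many points $y_i\in C$ and affine functions $f_j\geq0$ on $C$, the matrix $(f_j(y_i))$ has psd rank at most $s+1$ \cite{GPT13,FGPRT15}.
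\item[(F2)] A limit of nonnegative matrices of psd rank at most $s$ has psd rank at most $s$ \cite{FGPRT15}.
\item[(F3)] There is $c_0>0$ such that the slack matrix of $\mathrm{CUT}_n$ has psd rank at least $2^{c_0n^{2/13}}$ for all large $n$ \cite{LRS15}.
\end{itemize}

\section{PPT=SEP holds near the unitary orbit of a Werner state}\label{sec-local}

The operator $\Id-F/d$ lies on the boundary of the separable cone \cite{We89}, and also on the boundary of the Gurvits--Barnum ball. Its unitary conjugates have the form $\Id-S/d$ with $S$ a Hermitian unitary. We show that the partial transpose detects all entanglement near such operators. Throughout this section, $d\geq25$.

\begin{theorem}\label{thm-local}
Let $S$ be a Hermitian unitary on $\C^d\otimes\C^d$, and let $X$ be a Hermitian operator with $\|X-(\Id-S/d)\|_2\leq d^{-36}$. If $X^\Gamma\geq0$, then $X$ is separable.
\end{theorem}

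By \eqref{eq-GB}, a normalized witness which detects $X$ must be close to $S/d$. Our first lemma shows that such a witness is close to the partial transpose of a pure state.

\begin{lemma}\label{lem-rigid}
If $W$ is block-positive and $\Tr W=1$, then
\begin{equation}
\lambda_{\max}(W^\Gamma)\geq1-2d\,\|W^2-d^{-2}\Id\|_1.
\end{equation}
\end{lemma}

\begin{proof}
Write $W=\sum_{i,j}|i\ra\la j|\otimes W_{ij}$. For a unit vector $x\in\C^d$, the matrix $M(x)=\sum_{i,j}\overline{x_i}x_jW_{ij}$ is positive semidefinite. Put $p_k=\Tr M(x)^k$. Both $W_A$ and $W_B$ are density matrices, so $0\leq p_1=\la x|W_A|x\ra\leq1$. The third elementary symmetric function of the eigenvalues of $M(x)$ is nonnegative, which means that $p_1^3-3p_1p_2+2p_3\geq0$. Hence
\begin{equation}\label{eq-Newton}
p_1^3-p_3\leq\tfrac32p_1(p_1^2-p_2)\leq\tfrac32(p_1^2-p_2).
\end{equation}

We average over the unit sphere. The mean of $|x\ra\la x|^{\otimes k}$ is the sum of the $k!$ permutation operators divided by $(d)_k=d(d+1)\cdots(d+k-1)$. This gives
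\begin{align*}
(d)_2\,\mathbb{E}\,p_1^2&=1+\Tr W_A^2,\\
(d)_2\,\mathbb{E}\,p_2&=\Tr W_B^2+\Tr W^2,\\
(d)_3\,\mathbb{E}\,p_1^3&=1+3\Tr W_A^2+2\Tr W_A^3,\\
(d)_3\,\mathbb{E}\,p_3&=\Tr W_B^3+3\Tr\big(W^2(\Id\otimes W_B)\big)+\Tr W^3+\Tr(W^\Gamma)^3.
\end{align*}
In the last line, the two $3$-cycles contribute $\sum\Tr(W_{ij}W_{jk}W_{ki})=\Tr W^3$ and $\sum\Tr(W_{ji}W_{kj}W_{ik})=\Tr(W^\Gamma)^3$. We substitute these formulas into \eqref{eq-Newton}, do the same with the two tensor factors exchanged, and take the mean of the two inequalities. With $V=W_A\otimes\Id+\Id\otimes W_B$, we obtain
\begin{align}
&1+\tfrac32\Tr(W_A^2+W_B^2)+\tfrac12\Tr(W_A^3+W_B^3)-\Tr(W^\Gamma)^3\nonumber\\
&\qquad\leq\tfrac32\Tr(W^2V)+\Tr W^3+\tfrac32(d+2)(1-\Tr W^2).\label{eq-moments}
\end{align}

The left-hand side is at least $1+3d^{-1}+d^{-2}-\Tr(W^\Gamma)^3$. To bound the right-hand side, put $R=W^2-d^{-2}\Id$. We have $\Tr V=2d$ and $\|V\|\leq2$, while $\|W\|\leq1$ by \eqref{eq-GB}. Therefore
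\begin{gather*}
\Tr(W^2V)\leq2d^{-1}+2\|R\|_1,\qquad \Tr W^3\leq d^{-2}+\|R\|_1,\\
1-\Tr W^2=-\Tr R\leq\|R\|_1.
\end{gather*}
So \eqref{eq-moments} yields $1-\Tr(W^\Gamma)^3\leq(\frac32d+7)\|R\|_1\leq2d\|R\|_1$. Finally, $\lambda_{\max}(W^\Gamma)>0$ and $\|W^\Gamma\|_2\leq1$ imply $\Tr(W^\Gamma)^3\leq\lambda_{\max}(W^\Gamma)$.
\end{proof}

The second lemma gives a separable ball inside a face of the positive cone. Its proof uses the $(U\otimes\overline U)$-invariance of $\Omega$ and is given in Appendix \ref{app-face}.

\begin{lemma}\label{lem-face}
Let $Q=\Id-|\Omega\ra\la\Omega|$. If $E$ is Hermitian, $E|\Omega\ra=0$ and $\|E\|_2\leq d^{-6}$, then $Q+E$ is separable.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-local}}]
Put $\delta=d^{-36}$, $H=\Id-X$ and $H_0=S/d$. Then $H_0^2=d^{-2}\Id$, $\|H_0\|_2=1$ and $\|H-H_0\|_2\leq\delta$. We will use twice that
\begin{equation}\label{eq-square}
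\|T^2-d^{-2}\Id\|_1=\|T(T-H_0)+(T-H_0)H_0\|_1\leq2\|T-H_0\|_2
\end{equation}
whenever $\|T\|_2\leq1$.

Suppose that $X$ is not separable. Then there is a block-positive $W$ with $\Tr W=1$ and $\Tr(WH)>1$. Since $\|W\|_2\leq1$, we get $\Tr(WH_0)\geq1-\delta$, and so $\|W-H_0\|_2\leq\sqrt{2\delta}$. By Lemma \ref{lem-rigid} and \eqref{eq-square}, the number $\mu=\lambda_{\max}(H^\Gamma)$ satisfies
\begin{equation}
\mu\geq1-4d\sqrt{2\delta}-\sqrt{2\delta}-\delta\geq1-6d^{-17}.
\end{equation}
Also $\mu\leq1$, because $X^\Gamma\geq0$. Write $H^\Gamma=\mu|\psi\ra\la\psi|+Y$ with $\|\psi\|=1$ and $Y|\psi\ra=0$. Then
\begin{equation}
\|Y\|_2^2=\|H\|_2^2-\mu^2\leq3\delta+12d^{-17}\leq d^{-16},
\end{equation}
and
\begin{equation}\label{eq-split}
X^\Gamma=(1-\mu)\Id+\mu X',\qquad X'=\Id-|\psi\ra\la\psi|-\mu^{-1}Y.
\end{equation}

Next we show that $\psi$ is almost maximally entangled. We have
\[
\big\||\psi\ra\la\psi|^\Gamma-H_0\big\|_2\leq(1-\mu)+\|Y\|_2+\delta\leq2d^{-8}.
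\]
By \eqref{eq-pure} and \eqref{eq-square}, the Schmidt coefficients of $\psi$ satisfy
\begin{equation}
\sum_i|x_i^2-d^{-1}|\leq\sum_{i,j}|x_i^2x_j^2-d^{-2}|\leq4d^{-8}.
\end{equation}
After conjugating \eqref{eq-split} by a product unitary, we may assume that $|\psi\ra=(D\otimes\Id)|\Omega\ra$ with $D=\sqrt d\diag(x)$. Here $\|D^2-\Id\|_2\leq4d^{-7}$, so $D$ is invertible.

Let $E=(D\otimes\Id)X'(D\otimes\Id)-Q$. Since $X'|\psi\ra=0$, we have $E|\Omega\ra=0$. The vector $|\chi\ra=(D^2\otimes\Id)|\Omega\ra$ satisfies $\|\chi-\Omega\|\leq4d^{-15/2}$, and
\[
E=(D^2-\Id)\otimes\Id-\big(|\chi\ra\la\chi|-|\Omega\ra\la\Omega|\big)-\mu^{-1}(D\otimes\Id)Y(D\otimes\Id).
\]
As $d\geq25$, it follows that
\begin{equation}
\|E\|_2\leq4d^{-13/2}+12d^{-15/2}+4d^{-8}\leq d^{-6}.
\end{equation}
By Lemma \ref{lem-face}, $Q+E$ is separable. Hence so are $X'$, $X^\Gamma$ and $X$, which is a contradiction.
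\end{proof}

We can now solve Knill's problem for the spectra needed in the reduction.

\begin{corollary}\label{cor-exact}
Let $\ell\geq0$ and $\|g-\one\|_\infty\leq d^{-38}$. Then the following conditions are equivalent.
\begin{enumerate}
\item $\Lambda(\ell,g)$ is absolutely separable.
\item $\Lambda(\ell,g)$ is absolutely PPT.
\item $\ell\geq r(g)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Corollary \ref{cor-theta}. Assume (3). Adding a positive multiple of $\Id$ preserves separability, so we may take $\ell=r(g)$. Then $|\ell-(d-1)|\leq(d-1)d^{-38}$. Each of the $d^2$ entries of $\Lambda(\ell,g)$ therefore differs from the corresponding entry of $\Lambda(d-1,\one)$ by at most $(d+1)d^{-38}$.

Let $X$ be any Hermitian operator with spectrum $d^{-1}\Lambda(\ell,g)$. Rounding its eigenvalues to $1\pm d^{-1}$ gives a Hermitian unitary $S$ with
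\[
\|X-(\Id-S/d)\|_2\leq(d+1)d^{-38}\leq d^{-36}.
\]
Since $X^\Gamma\geq0$ by Corollary \ref{cor-theta}, Theorem \ref{thm-local} shows that $X$ is separable.
\end{proof}

\section{Absolute separability is NP-hard}\label{sec-hard}

We now reduce the maximum cut problem to separability from spectrum.

\begin{theorem}\label{thm-hard}
Let $n\geq3$ and $d=2n(n+3)$. From $w\in\{0,1\}^{\E_n}$ and an integer $1\leq m\leq\binom n2$, one can compute in polynomial time a rational probability vector $\lambda\in\R^{d^2}$, with a common denominator at most $d^{104}$, which has the following properties.
\begin{enumerate}
\item If $\mc(w)<m$, then every probability vector within Euclidean distance $d^{-102}$ of $\lambda$ belongs to $\ASEP_d$.
\item If $\mc(w)\geq m$, then no probability vector within this distance of $\lambda$ belongs to $\APPT_d$.
\end{enumerate}
In particular, it is strongly NP-hard to decide whether some state with a given spectrum is entangled.
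\end{theorem}

\begin{remark}
Theorem \ref{thm-hard} is the counterpart for spectra of the strong NP-hardness of separability \cite{Gh10}. Its proof also shows that computing $r(g)$ is strongly NP-hard. Maximizing a Perron eigenvalue by rearranging matrix entries goes back to Schwarz \cite{Sc64}. When $g$ takes only the values $0$ and $1$, the optimal arrangement was determined by Rowlinson \cite{Ro88}.
\end{remark}

The proof has three steps. We first approximate $r$ near $\one$ by a sum of squared degrees. We then construct weights for which an optimal rearrangement is fixed up to a list of signs. Finally, we make these signs describe a cut.

\medskip

[{\bf Step 1}] Define $\partial:\R^{\E_d}\to\R^d$ by $(\partial\xi)_i=\sum_{j\neq i}\xi_{ij}$. Then $(\partial^Tb)_{ij}=b_i+b_j$ and $\partial\partial^T=(d-2)\Id+J$, where $J$ is the all-ones matrix. Let
\begin{equation}
Z(\xi)=\max_\pi\|\partial(\xi\circ\pi)\|^2,
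\end{equation}
and let $L$ be the range of $\partial^T$. The orthogonal projection onto $L$ is $\partial^T(\partial\partial^T)^{-1}\partial$. If the entries of $\xi$ sum to zero, then $\partial\xi\perp\one$, and hence
\begin{equation}\label{eq-dist}
\|\partial\xi\|^2=(d-2)\big(\|\xi\|^2-\dist(\xi,L)^2\big).
\end{equation}

\begin{lemma}\label{lem-perturb}
Suppose that the entries of $\xi$ sum to zero, $\eps>0$, and $\beta=d\eps\|\xi\|_\infty\leq1$. Then
\begin{equation}
\Big|r(\one+\eps\xi)-(d-1)-\frac{\eps^2}{d^2}Z(\xi)\Big|\leq\frac{4\beta^3}{d^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\pi$ and put $B=\eps A(\xi\circ\pi)$. Then $A((\one+\eps\xi)\circ\pi)=J+B-\Id$ and $\|B\|\leq\beta$. Let $y=d^{-1/2}\one\in\R^d$ and $b=By$. We have $b\perp y$ and $\|b\|^2=\eps^2d^{-1}\|\partial(\xi\circ\pi)\|^2\leq\beta^2$. On $\R y\oplus y^\perp$,
\[
J+B=\begin{bmatrix}d&b^T\\ b&B'\end{bmatrix},\qquad\|B'\|\leq\beta.
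\]
The largest eigenvalue $\nu$ of this matrix lies in $[d,d+\beta]$. So the spectrum of $\nu-B'$ lies in $[d-\beta,d+2\beta]$, and the eigenvalue equation gives $\nu-d=b^T(\nu-B')^{-1}b$. Thus
\[
\Big|\nu-d-\frac{\|b\|^2}{d}\Big|\leq\frac{2\beta\|b\|^2}{d(d-\beta)}\leq\frac{4\beta^3}{d^2}.
\]
Now take the maximum over $\pi$.
\end{proof}

[{\bf Step 2}] For later use, we allow any $n\geq3$ and $d\geq2n(n+3)$. Put $N=n(n+1)/2$, and let $(u_c,v_c)$, $1\leq c\leq N$, list the pairs
\begin{equation}\label{eq-pairs}
(u,n+u)\quad(1\leq u\leq n),\qquad(u,v)\quad(1\leq u<v\leq n).
\end{equation}
To each $c$ we assign the two indices $p_c=2n+2c-1$ and $q_c=2n+2c$, and the number $h_c=(2n+1)(N+c)$. Define $\alpha\in\mathbb{Z}^d$ by
\begin{equation}
\alpha_u=u\quad(1\leq u\leq2n),\qquad\alpha_{p_c}=h_c-u_c,\qquad\alpha_{q_c}=h_c-v_c,
\end{equation}
and $\alpha_i=0$ for $i>n(n+3)$. Then $0\leq\alpha_i\leq d^2$, and at least half of the entries vanish. The centered vector
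\begin{equation}
a=d\alpha-\Big(\sum_i\alpha_i\Big)\one
\end{equation}
has integer entries with sum zero, and $\|a\|_\infty\leq d^3$. Its pairwise sums have the following two properties, which are proved in Appendix \ref{app-sums}.

\begin{lemma}\label{lem-sums}
\begin{enumerate}
\item For each $c$, the pairs $\{u_c,p_c\}$ and $\{v_c,q_c\}$ form an entire level set of the function $\partial^Ta$ on $\E_d$.
\item If a rearrangement $y$ of $\partial^Ta$ satisfies $\dist(y,L)<\frac12$, then $y=\partial^Tb$ for a rearrangement $b$ of $a$.
\end{enumerate}
\end{lemma}

[{\bf Step 3}] Let $K\geq1$ and $w\in[0,1]^{\E_n}$. Put $\omega_c=K$ for the pairs $(u,n+u)$ in \eqref{eq-pairs}, and $\omega_c=w_{uv}$ for the pairs $(u,v)$. For $\sigma\in\{\pm1\}^N$, let $\eta^\sigma\in\R^{\E_d}$ take the value $\sigma_c\omega_c$ on $\{u_c,p_c\}$, the value $-\sigma_c\omega_c$ on $\{v_c,q_c\}$, and $0$ elsewhere. We write $\eta$ for $\eta^\sigma$ when all signs are $+1$, and define
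\begin{equation}\label{eq-xi}
\xi_w=dK\,\partial^Ta+\eta,\qquad Z_0=d^2K^2(d-2)^2\|a\|^2+4nK^2.
\end{equation}
The vector $\xi_w$ is affine in $w$, its entries sum to zero, and $\|\xi_w\|_\infty\leq d^5K$.

\begin{lemma}\label{lem-cut}
We have $0\leq Z(\xi_w)-Z_0-4K\mc(w)\leq d^2$.
\end{lemma}

\begin{proof}
Let $\pi$ attain the maximum in $Z(\xi_w)$. By \eqref{eq-dist}, it minimizes the distance from $\xi_w\circ\pi$ to $L$, so this distance is at most $\|\eta\|$. Since $\|\eta\|^2\leq2NK^2\leq dK^2$ and $d\geq36$, we get
\[
\dist\big((\partial^Ta)\circ\pi,L\big)\leq\frac{2\|\eta\|}{dK}\leq\frac2{\sqrt d}<\frac12.
\]
Relabeling $\{1,\ldots,d\}$ does not change the sum of squared degrees. By Lemma \ref{lem-sums} (2), we may therefore assume that $(\partial^Ta)\circ\pi=\partial^Ta$. Then $\pi$ preserves each level set of $\partial^Ta$, so $\eta\circ\pi=\eta^\sigma$ for some $\sigma$ by Lemma \ref{lem-sums} (1). Conversely, every $\sigma$ arises from a permutation fixing $\partial^Ta$.

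Let $z_c=e_{u_c}+e_{p_c}-e_{v_c}-e_{q_c}$, where $(e_i)$ is the standard basis of $\R^d$. Then $z_c\perp a$ and
\[
\partial(dK\,\partial^Ta+\eta^\sigma)=dK(d-2)a+\sum_c\sigma_c\omega_cz_c.
\]
It follows that
\begin{equation}
Z(\xi_w)=d^2K^2(d-2)^2\|a\|^2+\max_\sigma\Big\|\sum_c\sigma_c\omega_cz_c\Big\|^2.
\end{equation}

Index the two kinds of pairs in \eqref{eq-pairs} by $u$ and by $uv$, respectively. The vectors $z_u$ are orthogonal, all $z_c$ have norm $2$, and $z_{uv}\cdot z_t=\delta_{ut}-\delta_{vt}$ for $1\leq t\leq n$. So the quantity to be maximized is
\[
4nK^2+2K\sum_{u<v}w_{uv}\sigma_{uv}(\sigma_u-\sigma_v)+\Big\|\sum_{u<v}\sigma_{uv}w_{uv}z_{uv}\Big\|^2.
\]
The maximum of the middle term is $4K\mc(w)$. The last term lies between $0$ and $n^4\leq d^2$.
\end{proof}

Together, the three steps give the following estimate.

\begin{proposition}\label{prop-reduction}
Let $n\geq3$, $d\geq2n(n+3)$ and $k\geq1$ be integers. Put $K=kd^2$, $\eps=d^{-43}K^{-3}$ and $\kappa=4k\eps^2$. For $w\in[0,1]^{\E_n}$ and $t\geq0$, let
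\begin{equation}
g_w=\one+\eps\xi_w,\qquad\ell_t=d-1+\frac{\eps^2}{d^2}(Z_0+4Kt).
\end{equation}
Then $\|g_w-\one\|_\infty\leq d^{-38}$ and
\begin{equation}\label{eq-reduction}
\big|\ell_t-r(g_w)-\kappa(t-\mc(w))\big|\leq\frac{\kappa}{3k}.
\end{equation}
The entries of $\Lambda(\ell_t,g_w)$ have sum $d^2\ell_t+d(d-1)$, which does not depend on $w$.
\end{proposition}

\begin{proof}
The first and last assertions follow from the properties of $\xi_w$ listed after \eqref{eq-xi}. In Lemma \ref{lem-perturb} we have $\beta\leq d^6K\eps\leq1$ and $4\beta^3\leq4d^{-25}\eps^2\leq\eps^2$. Note that $4K\eps^2d^{-2}=\kappa$. By Lemmas \ref{lem-perturb} and \ref{lem-cut}, the left-hand side of \eqref{eq-reduction} is at most $\eps^2d^{-2}(d^2+1)\leq\frac43\eps^2=\frac{\kappa}{3k}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-hard}}]
Apply Proposition \ref{prop-reduction} with $k=1$ and $t=m-\frac12$, so that $\eps=d^{-49}$ and $\kappa=4d^{-98}$. Let $T$ be the sum of the entries of $\Lambda=\Lambda(\ell_t,g_w)$, and put $\lambda=\Lambda/T$. By \eqref{eq-reduction}, $\ell_t\leq r(g_w)+\kappa(t+1)\leq d$, so $T\leq2d^3$. The vector $d^{100}\Lambda$ has integer entries and can be computed in polynomial time. Hence $\lambda$ has the common denominator $d^{100}T\leq d^{104}$.

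Let $\lambda'$ be a probability vector with $\|\lambda'-\lambda\|\leq d^{-102}$. Then $T\lambda'=\Lambda+\Delta$ with $\|\Delta\|\leq2d^{-99}<\kappa/6$.

If $\mc(w)\leq m-1$, then $\ell_t-r(g_w)\geq\kappa/6$ by \eqref{eq-reduction}. In the decomposition
\[
T\lambda'=\Lambda\big(r(g_w),g_w\big)+\big[(\ell_t-r(g_w))\one+\Delta\big],
\]
the first vector is absolutely separable by Corollary \ref{cor-exact}, and the second by the Gurvits--Barnum theorem. Thus $\lambda'\in\ASEP_d$.

If $\mc(w)\geq m$, then $\ell_t-r(g_w)\leq-\kappa/6$. Corollary \ref{cor-theta} gives $\theta(T\lambda')\leq-\kappa/6+\|\Delta\|<0$, so $\lambda'\notin\APPT_d$.
\end{proof}

\begin{corollary}\label{cor-conp}
Deciding whether a rational probability vector belongs to $\APPT_d$ is coNP-complete. For any sets $\mathcal{C}_d$ with $\ASEP_d\subseteq\mathcal{C}_d\subseteq\APPT_d$, membership in $\mathcal{C}_d$ is coNP-hard.
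\end{corollary}

\begin{proof}
Hardness follows from Theorem \ref{thm-hard}. By Proposition \ref{prop-Hil}, a certificate for $\lambda\notin\APPT_d$ is an arrangement for which the rational quadratic form \eqref{eq-form} is not positive semidefinite. This can be checked in polynomial time.
\end{proof}

\section{Absolutely separable spectra have no small semidefinite lift}\label{sec-lift}

The same construction gives an unconditional lower bound. Spectral criteria are usually written for eigenvalues in decreasing order, so we state the result in a form which covers both ordered and unordered spectra. Let $\ASEP_d^\downarrow$ be the set of nonincreasing vectors in $\ASEP_d$.

\begin{theorem}\label{thm-lift}
There is $c>0$ such that the following holds for all large $d$. If $\mathcal{C}$ is a convex set with $\ASEP_d^\downarrow\subseteq\mathcal{C}\subseteq\APPT_d$, then every semidefinite lift of $\mathcal{C}$ has size at least $2^{cd^{1/13}}$.
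\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm-lift} shows that the system of matrix inequalities in \cite{Hi07} cannot be reduced to polynomial size, even with auxiliary variables.
\item In \cite{RDJ26}, a semidefinite program of polynomial size gives a sufficient condition for all states with a given spectrum to have Schmidt number at most $k$. For $k=1$, no semidefinite lift of polynomial size can be exact.
\item Lower bounds for semidefinite descriptions of the set of all separable states were proved in \cite{HNW19,Fa21}. They do not apply to sets of spectra.
\end{enumerate}
\end{remark}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-lift}}]
Let $n=2m$ be the largest even integer with $2n(n+3)\leq d$, and suppose that $\mathcal{C}$ has a lift of size $s$. For $k\geq1$, apply Proposition \ref{prop-reduction} with $t=1$. Let $\lambda_k(w)$ be the vector $\Lambda(\ell_1,g_w)$, normalized and listed in nonincreasing order.

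The map $\lambda_k$ is affine on $[0,1]^{\E_n}$. Indeed, the normalization does not depend on $w$. Neither does the order: we list $\E_d$ by decreasing values of the integer vector $\partial^Ta$, placing $\{u_c,p_c\}$ before $\{v_c,q_c\}$. This sorts every $\xi_w$, since $0\leq\omega_c\leq K$ and $dK>2K$. Consequently, the set
\begin{equation}
C_k=\{w\in[0,1]^{\E_n}:\lambda_k(w)\in\mathcal{C}\}
\end{equation}
has a lift of size at most $s+n(n-1)$. By Corollary \ref{cor-exact} and \eqref{eq-reduction}, every $w\geq0$ satisfies
\begin{equation}\label{eq-sandwich}
\mc(w)\leq1-\tfrac1{3k}\ \Longrightarrow\ w\in C_k\ \Longrightarrow\ \mc(w)\leq1+\tfrac1{3k}.
\end{equation}
Here we used that $w_{uv}\leq\mc(w)$ for all $u<v$.

Let $b\cdot z\leq\beta$ be a facet inequality of $\mathrm{CUT}_m$. Then $\beta\geq0$, because $0\in\mathrm{CUT}_m$. Let $b^\pm_{uv}\geq0$ be the positive and negative parts of $b_{uv}$, and put $B=1+\sum_{u<v}|b_{uv}|$. On $\{1,\ldots,2m\}$, define
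\[
w_{uv}=b^+_{uv},\qquad w_{v,m+u}=b^-_{uv}\qquad(1\leq u<v\leq m),
\]
let $w_{u,m+u}=B$ for $1\leq u\leq m$, and let all other weights be zero. For $\sigma\in\{\pm1\}^m$, let $z(\sigma)$ be the corresponding vertex of $\mathrm{CUT}_m$. With $\tau=mB+\sum_{u<v}b^-_{uv}+\beta$, we have
\begin{equation}\label{eq-slack}
\tau-\cut_w(\sigma,-\sigma)=\beta-b\cdot z(\sigma)\geq0.
\end{equation}
Every cut not of the form $(\sigma,-\sigma)$ misses an edge of weight $B$, so its weight is less than $mB\leq\tau$. Thus $\mc(w/\tau)\leq1$.

By \eqref{eq-sandwich}, each facet gives a point $(1-\frac1{3k})w/\tau$ of $C_k$. Each $\sigma$ gives an affine function $w'\mapsto1+\frac1{3k}-\cut_{w'}(\sigma,-\sigma)$ which is nonnegative on $C_k$. By (F1), the matrix of values of these functions at these points has psd rank at most $s+n^2$. By \eqref{eq-slack}, it converges as $k\to\infty$ to the slack matrix of $\mathrm{CUT}_m$, with each row divided by a positive number. Such a scaling does not change the psd rank. So (F2) and (F3) give
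\begin{equation}
s+n^2\geq2^{c_0m^{2/13}}.
\end{equation}
Since $n^2\leq d$ and $m\geq\sqrt d/3$ for large $d$, the theorem follows.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem-face}}\label{app-face}

Let $W$ be block-positive and put $\gamma=\Tr(WQ)$. We will show that $\gamma\geq0$ and
\begin{equation}\label{eq-compress}
\|QWQ\|\leq d^5\gamma.
\end{equation}
This proves the lemma. Indeed, $E=QEQ$ and $\|E\|_1\leq d\|E\|_2\leq d^{-5}$, so $\Tr(W(Q+E))\geq\gamma-\|QWQ\|\,\|E\|_1\geq0$.

We first bound $W$ on product vectors orthogonal to $\Omega$. For $i<j$, let $T_{ij}$ be the average of $|\zeta\ra\la\zeta|$ over the vectors $\zeta=(e_i+ze_j)\otimes(e_i-\overline ze_j)$ with $|z|=1$. This operator is separable, and
\[
T_{ij}=(|ii\ra-|jj\ra)(\la ii|-\la jj|)+|ij\ra\la ij|+|ji\ra\la ji|.
\]
Hence
\begin{equation}
Q=\frac1d\sum_{i<j}T_{ij}+\Big(1-\frac1d\Big)\sum_{i\neq j}|ij\ra\la ij|.
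\end{equation}
In particular, $\gamma\geq0$ and $Q-\frac12|12\ra\la12|$ is separable. A product vector $x\otimes y$ is orthogonal to $\Omega$ exactly when $x\cdot y=\sum_ix_iy_i=0$. Every such unit vector has the form $(U\otimes\overline U)|12\ra$ for a unitary $U$, and $Q$ commutes with $U\otimes\overline U$. Therefore
\begin{equation}\label{eq-diag}
0\leq\la\zeta|W|\zeta\ra\leq2\gamma\|\zeta\|^2\quad\text{for all product vectors }\zeta\perp\Omega.
\end{equation}

Next, let $\mathcal{F}$ consist of the product vectors $e_i\otimes e_j$ with $i\neq j$ and $(e_1+e_j)\otimes(e_1-e_j)$ with $j\geq2$. They are all orthogonal to $\Omega$. Given $x\otimes y$ and $x'\otimes y'$ in $\mathcal{F}$, there is $v\in\R^d$ with
\begin{equation}\label{eq-middle}
x\cdot v=-x'\cdot y,\qquad x'\cdot v=-x\cdot y',\qquad\|v\|^2\leq6.
\end{equation}
Indeed, if $x=x'$, we can take $v=0$. Otherwise the Gram matrix of $x$ and $x'$ is, up to order, one of
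\[
\begin{bmatrix}1&0\\0&1\end{bmatrix},\quad\begin{bmatrix}1&0\\0&2\end{bmatrix},\quad\begin{bmatrix}1&1\\1&2\end{bmatrix},\quad\begin{bmatrix}2&1\\1&2\end{bmatrix}.
\]
Its least eigenvalue is at least $\frac13$, and $|x'\cdot y|,|x\cdot y'|\leq1$. So the solution of least norm satisfies \eqref{eq-middle}.

By \eqref{eq-middle}, the product vector
\[
\zeta(z)=(x+zx')\otimes(y+zv+z^2y')
\]
is orthogonal to $\Omega$ for every $z\in\C$. For $|z|=1$ we have $\|\zeta(z)\|\leq2\sqrt2(2\sqrt2+\sqrt6)<15$. By \eqref{eq-diag}, the trigonometric polynomial $\la\zeta(z)|W|\zeta(z)\ra$ takes values in $[0,450\gamma]$. Its coefficient of $z^3$ is $\la x\otimes y|W|x'\otimes y'\ra$. Hence
\begin{equation}\label{eq-offdiag}
|\la\zeta|W|\zeta'\ra|\leq450\gamma\quad\text{for all }\zeta,\zeta'\in\mathcal{F}.
\end{equation}

Finally, let $\phi=\sum_{i,j}\phi_{ij}|ij\ra$ be a unit vector orthogonal to $\Omega$. Then
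\[
\phi=\sum_{i\neq j}\phi_{ij}|ij\ra-\sum_{j\geq2}\phi_{jj}\big((e_1+e_j)\otimes(e_1-e_j)+|1j\ra-|j1\ra\big).
\]
This is a combination of members of $\mathcal{F}$ whose coefficients have absolute sum at most $3\sum_{i,j}|\phi_{ij}|\leq3d$. By \eqref{eq-offdiag}, $|\la\phi|W|\phi\ra|\leq4050d^2\gamma\leq d^5\gamma$, which is \eqref{eq-compress}. \qed

\section{Proof of Lemma \ref{lem-sums}}\label{app-sums}

(1) The functions $\partial^Ta$ and $\partial^T\alpha$ have the same level sets. So it suffices to find all pairs with $\alpha_i+\alpha_j=h_c$. Call the indices $p_1,q_1,\ldots,p_N,q_N$ {\it large} and the others {\it small}. On small indices, $\alpha$ takes values in $\{0,\ldots,2n\}$, and it takes each nonzero value exactly once.

Two small indices give a sum at most $4n<h_c$. Two large indices give a sum at least
\[
2(2n+1)(N+1)-4n>2(2n+1)N\geq h_c.
\]
For a small index $j$, we have $\alpha_{p_{c'}}+\alpha_j=h_{c'}+(\alpha_j-u_{c'})$ with $|\alpha_j-u_{c'}|\leq2n$. This equals $h_c$ if and only if $c'=c$ and $j=u_c$. The same argument applies to $q_{c'}$.

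\medskip

(2) For distinct $i,j,k,l$, the functional $y\mapsto y_{ij}+y_{kl}-y_{ik}-y_{jl}$ has norm $2$ and vanishes on $L$. Its value at the given $y$ is an integer of modulus less than $1$, so it is zero.

Choose $b_1,b_2,b_3$ so that $y_{ij}=b_i+b_j$ for $1\leq i<j\leq3$, and put $b_j=y_{1j}-b_1$ for $j\geq4$. Then $y'=y-\partial^Tb$ vanishes on $\{2,3\}$ and on all pairs containing $1$. For distinct $i,j,k\geq2$, the relation $y'_{1i}+y'_{jk}=y'_{1j}+y'_{ik}$ gives $y'_{jk}=y'_{ik}$. So $y'$ is constant on the pairs not containing $1$, and hence $y=\partial^Tb$.

It remains to recover a multiset from its pairwise sums. This is a classical problem \cite{SS58}, and we use the generating function identity of Lambek and Moser \cite{LM59}. Let $\beta=d^{-1}\big(b+(\sum_i\alpha_i)\one\big)$. Then $\beta$ and $\alpha$ have the same multiset of pairwise sums. These sums are nonnegative, and at least $\binom{\lceil d/2\rceil}2\geq d$ of them vanish. If some $\beta_i$ were negative, all other entries of $\beta$ would be positive, and at most $d-1$ sums could vanish. Hence $\beta\geq0$.

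For $t>0$, put $f(t)=\sum_it^{\alpha_i}$ and $h(t)=\sum_it^{\beta_i}$. Equality of the pairwise sums gives $f(t)^2-f(t^2)=h(t)^2-h(t^2)$, that is,
\begin{equation}
(f+h)(t)\,(f-h)(t)=(f-h)(t^2).
\end{equation}
Suppose that $f\neq h$. Then $(f-h)(t)\sim Ct^e$ as $t\to0$ for some $C\neq0$ and $e\geq0$. It follows that $(f+h)(t)\sim t^e\leq1$. This is impossible, since $f(t)\geq d/2$. Therefore $f=h$, so $\beta$ is a rearrangement of $\alpha$ and $b$ is a rearrangement of $a$. \qed

\begin{thebibliography}{FGPRT15}

\bibitem[AJR15]{AJR15}
S. Arunachalam, N. Johnston, and V. Russo.
\newblock Is absolute separability determined by the partial transpose?
\newblock {\em Quantum Inf. Comput.}, 15(7--8):694--720, 2015.

\bibitem[AKW26]{AKW26}
J. Ahiable, N.~B.~T. Kothakonda, and A. Winter.
\newblock The geometry of absolute separability and other convex matrix properties from spectrum.
\newblock arXiv:2608.03390, 2026.

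\bibitem[Bha97]{Bh97}
R. Bhatia.
\newblock {\em Matrix Analysis}, volume 169 of {\em Graduate Texts in Mathematics}.
\newblock Springer, New York, 1997.

\bibitem[Faw21]{Fa21}
H. Fawzi.
\newblock The set of separable states has no finite semidefinite representation except in dimension $3\times2$.
\newblock {\em Comm. Math. Phys.}, 386:1319--1335, 2021.

\bibitem[FGPRT15]{FGPRT15}
H. Fawzi, J. Gouveia, P.~A. Parrilo, R.~Z. Robinson, and R.~R. Thomas.
\newblock Positive semidefinite rank.
\newblock {\em Math. Program.}, 153:133--177, 2015.

\bibitem[GB02]{GB02}
L. Gurvits and H. Barnum.
\newblock Largest separable balls around the maximally mixed bipartite quantum state.
\newblock {\em Phys. Rev. A}, 66:062311, 2002.

\bibitem[Gha10]{Gh10}
S. Gharibian.
\newblock Strong NP-hardness of the quantum separability problem.
\newblock {\em Quantum Inf. Comput.}, 10(3--4):343--360, 2010.

\bibitem[GJS76]{GJS76}
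M.~R. Garey, D.~S. Johnson, and L. Stockmeyer.
\newblock Some simplified NP-complete graph problems.
\newblock {\em Theoret. Comput. Sci.}, 1:237--267, 1976.

\bibitem[GPT13]{GPT13}
J. Gouveia, P.~A. Parrilo, and R.~R. Thomas.
\newblock Lifts of convex sets and cone factorizations.
\newblock {\em Math. Oper. Res.}, 38:248--264, 2013.

\bibitem[Gur03]{Gu03}
L. Gurvits.
\newblock Classical deterministic complexity of Edmonds' problem and quantum entanglement.
\newblock In {\em Proceedings of the 35th ACM Symposium on Theory of Computing}, pages 10--19, 2003.

\bibitem[HHH96]{HHH96}
M. Horodecki, P. Horodecki, and R. Horodecki.
\newblock Separability of mixed states: necessary and sufficient conditions.
\newblock {\em Phys. Lett. A}, 223:1--8, 1996.

\bibitem[HHHH09]{HHHH09}
R. Horodecki, P. Horodecki, M. Horodecki, and K. Horodecki.
\newblock Quantum entanglement.
\newblock {\em Rev. Mod. Phys.}, 81:865--942, 2009.

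\bibitem[Hil07]{Hi07}
R. Hildebrand.
\newblock Positive partial transpose from spectra.
\newblock {\em Phys. Rev. A}, 76:052325, 2007.

\bibitem[HNW19]{HNW19}
A.~W. Harrow, A. Natarajan, and X. Wu.
\newblock Limitations of semidefinite programs for separable states and entangled games.
\newblock {\em Comm. Math. Phys.}, 366:423--468, 2019.

\bibitem[Joh13]{Jo13}
N. Johnston.
\newblock Separability from spectrum for qubit-qudit states.
\newblock {\em Phys. Rev. A}, 88:062330, 2013.

\bibitem[JP18]{JP18}
N. Johnston and E. Patterson.
\newblock The inverse eigenvalue problem for entanglement witnesses.
\newblock {\em Linear Algebra Appl.}, 550:1--27, 2018.

\bibitem[Kni03]{Kn03}
E. Knill.
\newblock Separability from spectrum.
\newblock Open Quantum Problems, Problem 15, 2003.

\bibitem[K\.Z01]{KZ01}
M. Ku\'s and K. \.Zyczkowski.
\newblock Geometry of entangled states.
\newblock {\em Phys. Rev. A}, 63:032307, 2001.

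\bibitem[LM59]{LM59}
J. Lambek and L. Moser.
\newblock On some two way classifications of integers.
\newblock {\em Canad. Math. Bull.}, 2:85--89, 1959.

\bibitem[LRS15]{LRS15}
J.~R. Lee, P. Raghavendra, and D. Steurer.
\newblock Lower bounds on the size of semidefinite programming relaxations.
\newblock In {\em Proceedings of the 47th ACM Symposium on Theory of Computing}, pages 567--576, 2015.

\bibitem[Per96]{Pe96}
A. Peres.
\newblock Separability criterion for density matrices.
\newblock {\em Phys. Rev. Lett.}, 77:1413--1415, 1996.

\bibitem[RDJ26]{RDJ26}
N. Regular, A. Dutka, and N. Johnston.
\newblock Absolutely PPT states have Schmidt number at most two.
\newblock arXiv:2612.42279, 2026.

\bibitem[Row88]{Ro88}
P. Rowlinson.
\newblock On the maximal index of graphs with a prescribed number of edges.
\newblock {\em Linear Algebra Appl.}, 110:43--53, 1988.

\bibitem[Sch64]{Sc64}
B. Schwarz.
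\newblock Rearrangements of square matrices with non-negative elements.
\newblock {\em Duke Math. J.}, 31:45--62, 1964.

\bibitem[SS58]{SS58}
J.~L. Selfridge and E.~G. Straus.
\newblock On the determination of numbers by their sums of a fixed order.
\newblock {\em Pacific J. Math.}, 8:847--856, 1958.

\bibitem[SW\.Z08]{SWZ08}
S.~J. Szarek, E. Werner, and K. \.Zyczkowski.
\newblock Geometry of sets of quantum maps: a generic positive map acting on a high-dimensional system is not completely positive.
\newblock {\em J. Math. Phys.}, 49:032113, 2008.

\bibitem[VAM01]{VAM01}
F. Verstraete, K. Audenaert, and B. De~Moor.
\newblock Maximally entangled mixed states of two qubits.
\newblock {\em Phys. Rev. A}, 64:012316, 2001.

\bibitem[Wer89]{We89}
R.~F. Werner.
\newblock Quantum states with Einstein-Podolsky-Rosen correlations admitting a hidden-variable model.
\newblock {\em Phys. Rev. A}, 40:4277--4281, 1989.

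\bibitem[\.ZHSL98]{ZHSL98}
K. \.Zyczkowski, P. Horodecki, A. Sanpera, and M. Lewenstein.
\newblock Volume of the set of separable states.
\newblock {\em Phys. Rev. A}, 58:883--892, 1998.

\end{thebibliography}

\end{document}
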